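\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\dist}{\operatorname{dist}}

\title{Short proofs for distance labeling in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how many bits each node of an $n$-node tree must hold if the distance
between two nodes is to be read off from their bits alone.

Alstrup, G{\o}rtz, Halvorsen and Porat (ICALP 2016) proved that, up to lower
order terms, the answer lies between $\frac14\log^2 n$ and
$\frac12\log^2 n$.\footnote{Logarithms are binary.} We give short,
self-contained proofs of both bounds. For the lower bound we grow a single tree
by repeatedly giving each leaf a twin, and count its correct labelings. The upper
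bound is a table of minima along an Euler tour.

Their lower bound is printed as $\frac14\log^2 n-O(\log n)$, but their argument
gives $\frac14\log^2 n-\frac12\log n\log\log n-O(\log n)$, and so does ours. We
show separately that the printed error term is false, by constructing labels of
$\frac14\log^2 n-\frac14\log n\log\log n+O(\log n)$ bits.
\end{abstract}

\section{Introduction}

In a \emph{distance labeling scheme}, every node of a graph receives a bit string,
its \emph{label}, and a decoder that never sees the graph must compute the distance
between two nodes from their two labels. One wants the longest label to be short.
This paper concerns unweighted trees with at most $n$ nodes.

\paragraph{Exact distances.}
Peleg~\cite{Peleg} showed that $O(\log^2 n)$ bits suffice, and Gavoille et
al.~\cite{GPPR} that $\frac18\log^2 n-O(\log n)$ bits are necessary. The main result
of Alstrup et al.~\cite[Theorems 5.2 and 5.5]{AGHP} places the leading constant
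between $\frac14$ and $\frac12$. We reprove this result in
Section~\ref{sec:exact}. Freedman et al.~\cite{FGNW} later showed that $\frac14$
is the right constant.

\paragraph{The lower bound.}
The only earlier proof we know is that of~\cite{AGHP}, which extends the one
in~\cite{GPPR}. It turns a scheme for one family of weighted trees into a scheme
for another family, with one level fewer and squared weights. This requires
splitting each weight into two digits, building a tree from each digit, and
recovering distances from those in the two trees by modular arithmetic. The outcome
is a recurrence in three parameters, which is solved and then transferred to
unweighted trees.

We keep essentially the same trees, and also the observation of~\cite{GPPR} that a
pair of labels reveals where two leaves branch apart. What changes is the quantity
being counted. We fix the decoder and count the correct labelings of \emph{one}
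tree. No new scheme is then built and no weights are squared or split: the proof is
one injection followed by the pigeonhole principle. Tuples of labels are also
counted, in a different way, in the caterpillar bound of~\cite{AGHP}.

\paragraph{The upper bound.}
The scheme in~\cite{AGHP} combines a heavy-light decomposition with an extended
labeling scheme for nearest common ancestors, which is imported from earlier papers.
We need neither. Our labels come directly from two classical devices: the Euler tour
reduction to range minima~\cite{BV,BF}, and the splitting of a range at a dyadic
point~\cite{AS}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\bf Result & \bf Label size & \bf Theorem\\ \hline
Upper bound & $\frac12\log^2 n+O(\log n)$ & \ref{thm:upper}\\ \hline
Lower bound & $\frac14\log^2 n-\frac12\log n\log\log n-O(\log n)$
 & \ref{thm:lower}\\ \hline
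Refined upper bound & $\frac14\log^2 n-\frac14\log n\log\log n+O(\log n)$
 & \ref{thm:second}\\ \hline
\end{tabular}
\caption{The bounds proved here. The first two are due to~\cite{AGHP}.}
\end{table}

\subsection{A correction to the second order term}

The proof of~\cite[Theorem 5.5]{AGHP} shows that $2^{h(h+1)/4}$ different labels are
needed when $n\ge h2^{h+1}+1$. Theorem~\ref{thm:lower} proves exactly this. The last
line of that proof then substitutes $h\ge\log n-O(\log\log n)$ and omits the cross
term of $h^2$, which has order $\log n\log\log n$. This is the origin of the stated
bound $\frac14\log^2 n-O(\log n)$, which is quoted in~\cite{FGNW}.

We do not prove the bound in that form, because it is false:
Theorem~\ref{thm:second} gives shorter labels. Together our results show that the
optimal label size is
\[
\tfrac14\log^2 n-\Theta(\log n\log\log n).
\]
We do not determine the constant in the second term, which lies between $\frac14$ and
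$\frac12$. Section~\ref{sec:second} serves only to justify this correction, and
nothing in Section~\ref{sec:exact} depends on it.

\subsection{Related work}

\paragraph{Sharing bits between labels.}
Freedman et al.~\cite{FGNW} obtain $\frac14\log^2 n+o(\log^2 n)$ bits and constant
query time. They divide the bits that describe a branching between its two sides,
according to the sizes of the sides, and let a very small side store everything.
Section~\ref{sec:second} uses these ideas and their way of budgeting bits, with a
tighter encoding. We make no claims about query time.

\paragraph{Universal trees.}
A similar second order term is known for the smallest tree containing all $n$-node
trees. The logarithm of its size is
$\frac12\log^2 n-\log n\log\log n+O(\log n)$~\cite{GL,CGC}.

\section{Preliminaries}

\paragraph{Trees.}
All trees are rooted. A \emph{leaf} is a node without children, and a \emph{fork} is
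a node with two children. If $w$ is the nearest common ancestor (NCA) of $u$ and $v$,
then $\dist(u,v)$ is the sum of the depths of $u$ and $v$ minus twice the depth of $w$.

\paragraph{Euler tours.}
Walk around the tree in depth-first order, crossing each edge once in each direction.
Number the visits to nodes by \emph{positions} $0,1,2,\dots$. All positions are less
than $2^m$, where $m=\ceil{\log 2n}$. Let $D(p)$ be the depth at position $p$, so that
$|D(p+1)-D(p)|=1$. For an interval $I$ of positions, let $\mu(I)=\min_{p\in I}D(p)$.
If $u$ and $v$ are visited at positions $p\le q$, then
\begin{equation}\label{eq:tour}
\dist(u,v)=D(p)+D(q)-2\mu([p,q]),
\end{equation}
since between $p$ and $q$ the walk visits their NCA and stays in its subtree. We
identify each node with its first position.

\paragraph{Labeling schemes.}
A scheme for trees with at most $n$ nodes consists of a set $\Lambda$ of bit strings
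and a \emph{decoder} $d\colon\Lambda\times\Lambda\to\mathbb Z$, such that the nodes of
each such tree can be given labels $\ell(v)\in\Lambda$ with
$d(\ell(u),\ell(v))=\dist(u,v)$ for all $u,v$. Its \emph{size} is the length of the
longest string in $\Lambda$. Asking for exactly $n$ nodes makes no difference, as one
can add leaves. The \emph{unary} code of $a\ge0$ is the string $1^a0$.

\section{Exact distances in trees}\label{sec:exact}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
Trees with at most $n$ nodes have a distance labeling scheme of size
$\frac12\log^2 n+O(\log n)$.
\end{theorem}

\begin{proof}
For a position $p$ and $0\le i<m$, consider the block of positions $r$ with
$\floor{r/2^i}=\floor{p/2^i}$. Let $J_i(p)$ be the part of the block with $r\ge p$ if
$\floor{p/2^i}$ is even, and the part with $r\le p$ if it is odd. This interval contains
$p$ and has at most $2^i$ positions, so $0\le D(p)-\mu(J_i(p))<2^i$.

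The label of $p$ lists $p$ and $D(p)$ in $m$ bits each, and then $D(p)-\mu(J_i(p))$ in
$i$ bits for each $i$. Its length is $2m+\binom m2=\frac12\log^2 n+O(\log n)$.

If $p=q$, the distance is $0$. If $p<q$, let $2^i$ be the highest binary place in which
they differ. Then $[p,q]=J_i(p)\cup J_i(q)$, so the two labels give $\mu([p,q])$,
and~\eqref{eq:tour} gives the distance.
\end{proof}

\subsection{Lower bound}

\paragraph{Forked trees.}
Fix positive integers $W_1,\dots,W_h$ with sum $H$. Divide the depths $0,\dots,H-1$, in
order, into \emph{bands} $B_1,\dots,B_h$ with $|B_i|=W_i$. A binary tree is
\emph{$i$-forked} if all its leaves have depth $H$, and every path from the root to a
leaf has one fork in each of $B_1,\dots,B_i$ and no other forks. Such a tree has $2^i$
leaves.

Fix also a finite set $\Lambda$ and a decoder $d$. A map $\ell$ from the leaves of a tree
$T$ to $\Lambda$ is a \emph{correct labeling} if $d(\ell(u),\ell(v))=\dist(u,v)$ for all
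leaves $u\ne v$. Let $N(T)$ be the number of correct labelings of $T$.

\begin{lemma}\label{lem:twins}
If every $h$-forked tree has a correct labeling, then
$|\Lambda|\ge\sqrt{W_1\cdots W_h}$.
\end{lemma}

\begin{proof}
We choose an $i$-forked tree $T_i$ for $i=0,\dots,h$ in turn. The tree $T_0$ is a path
with one leaf, so $N(T_0)=|\Lambda|$.

Given $T_{i-1}$, pick a depth $x_v\in B_i$ for each of its leaves $v$. From the ancestor
of $v$ at depth $x_v$, hang a new path ending in a leaf $v'$ at depth $H$, the
\emph{twin} of $v$. Each of the $W_i^{2^{i-1}}$ choices of $x=(x_v)$ gives an $i$-forked
tree $T^x$. For old leaves $u\neq v$, the twins $u',v'$ have the same NCA as $u,v$. Hence
\[
\dist(u',v')=\dist(u,v),\qquad\text{while}\qquad \dist(v,v')=2(H-x_v).
\]
By the first equation, a correct labeling $\ell$ of $T^x$ consists of two correct labelings
of $T_{i-1}$, namely $v\mapsto\ell(v)$ and $v\mapsto\ell(v')$. By the second, this pair
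determines $x$, through the values $d(\ell(v),\ell(v'))$. Therefore
\[
\sum_x N(T^x)\le N(T_{i-1})^2 .
\]
Let $T_i$ be a tree $T^x$ with the fewest correct labelings. Then
$N(T_i)\le N(T_{i-1})^2/W_i^{2^{i-1}}$, that is,
\[
N(T_i)^{1/2^i}\le N(T_{i-1})^{1/2^{i-1}}\big/\sqrt{W_i}.
\]
After $h$ rounds we have $1\le N(T_h)^{1/2^h}\le|\Lambda|/\sqrt{W_1\cdots W_h}$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $n\ge h2^{h+1}+1$, then every distance labeling scheme for binary trees with at most $n$
nodes uses at least $2^{h(h+1)/4}$ labels. Consequently, its size is at least
$\frac14\log^2 n-\frac12\log n\log\log n-O(\log n)$.
\end{theorem}

\begin{proof}
Take $W_i=2^{h+1-i}$. In an $h$-forked tree at most $2^i$ edges descend from each depth in
$B_i$, so there are at most $1+\sum_i2^iW_i=1+h2^{h+1}$ nodes. Lemma~\ref{lem:twins} gives
$|\Lambda|\ge2^{h(h+1)/4}$.

For $n\ge16$ we may take $h=\floor{\log n-\log\log n}-1$. A scheme of size $L$ has fewer
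than $2^{L+1}$ labels, so $L+1>\frac14h^2\ge\frac14(\log n-\log\log n-2)^2$.
\end{proof}

The lemma also covers the particular family used in~\cite{AGHP}. With $W_i=W/a^{i-1}$,
lowering every fork of an $h$-forked tree by one level gives one of their $(h,W,a)$-trees,
and decreases each distance between distinct leaves by $2$. Adding $2$ to the decoder, we see
that the leaves of $(h,W,a)$-trees need $W^{h/2}/a^{h(h-1)/4}$ labels. This
is~\cite[Lemma 5.4]{AGHP}, and for $a=1$ it is the bound of~\cite{GPPR}.

\section{The second order term}\label{sec:second}

Here we show that a loss of order $\log n\log\log n$ in Theorem~\ref{thm:lower} cannot be
avoided. For an integer $k\ge1$, put
\[
\rho(k)=\tfrac12k-\tfrac14\log k,\qquad g(k)=\ceil{\tfrac12(k-\log k)}+10 .
\]
Note that $k/4\le\rho(k)\le k/2$ and $4^{-g(k)}\le2^{-20}k2^{-k}$.

\subsection{Sharing a string}

We need to divide a string between two labels in a ratio that the decoder does not know.
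To make this cheap, we also divide the description of the ratio.

\begin{lemma}\label{lem:share}
Let $2^{-16}\le\lambda_0\le\lambda_1$ and $2^{-\lambda_0}+2^{-\lambda_1}=1$. A string $x$ of
$2g(k)$ bits can be encoded as two \emph{shares} $y_0,y_1$ with
$|y_j|\le\lambda_j\rho(k)+O(1)$, so that a decoder knowing only $k$ recovers $x$ from any
two strings that begin with $y_0$ and $y_1$, respectively.
\end{lemma}

\begin{proof}
Write $\rho=\rho(k)$, $g=g(k)$ and $\lambda_0=1-\delta$, where $0\le\delta<1$. As a function
of $\delta$, the number $\lambda_1=1-\log(2-2^\delta)$ equals $1$ at $0$ and has derivative
$2^\delta/(2-2^\delta)\ge4^\delta\ge1+\delta$. Hence $\lambda_1\ge1+\delta+\delta^2/2$.

Let $t=\ceil{\frac14\log k}$, so that $g+t\le\rho+12$ and $4^t\ge\sqrt\rho$. Put
$s=\min\{g,\floor{\delta\rho}\}$ and write $s=a4^t+b2^t+c$ with integers $a\ge0$ and
$0\le b,c<2^t$.
\begin{itemize}
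\item The share $y_0$ is $b$ in $t$ bits, followed by the first $g-s$ bits of $x$.
\item The share $y_1$ is $c$ in $t$ bits, then $a$ in unary, then the last $g+s$ bits of $x$.
\end{itemize}
The decoder reads $a,b,c$, computes $s$, and then reads $x$.

If $s=\floor{\delta\rho}$, then $|y_0|=t+g-s\le\lambda_0\rho+13$. Otherwise $s=g$ and
$|y_0|=t\le2^{-16}\rho+O(1)\le\lambda_0\rho+O(1)$. Finally,
$a\le\delta\sqrt\rho\le(\delta^2\rho+1)/2$, so
\[
|y_1|=t+a+1+g+s\le(1+\delta+\delta^2/2)\rho+14\le\lambda_1\rho+14 .\qedhere
\]
\end{proof}

\subsection{Upper bound}

\paragraph{Cutting the tour.}
Starting with the whole Euler tour, recursively cut each interval $I$ with $|I|\ge2$ into two
\emph{parts}. Make the cut between two adjacent positions of $I$, one of which has depth
$\mu(I)$. (This is a variant of the Cartesian tree~\cite{Vuillemin}.) Then:
\begin{itemize}
\item[(i)] if $p<q$ lie in different parts of $I$, then $\mu([p,q])=\mu(I)$;
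\item[(ii)] each part $J$ of $I$ has $\mu(J)\le\mu(I)+1$.
\end{itemize}
The intervals containing a position $p$ form a \emph{chain} of \emph{steps} $I\to J$, from the
whole tour down to $\{p\}$. The \emph{level} of $I$, and of the step, is $k=\ceil{\log|I|}$.
The \emph{drop} of the step is $\lambda=\log(|I|/|J|)$. Since $|J|\le|I|-1$, we have
$\lambda\ge1/|I|$. The drops along a chain add up to at most $m$.

A step is \emph{steep} if $\lambda>16$, and $I$ is \emph{balanced} if neither of the two steps
out of it is steep. Both steps out of a balanced interval have drop at least
$-\log(1-2^{-16})\ge2^{-16}$. Thus a chain has at most $m/16$ steep steps, and at most $2^{16}$
balanced intervals on each level.

\begin{theorem}\label{thm:second}
Trees with at most $n$ nodes have a distance labeling scheme of size
$\frac14\log^2 n-\frac14\log n\log\log n+O(\log n)$.
\end{theorem}

\begin{proof}
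For each balanced interval $I$, say of level $k$, call its larger part \emph{side} $0$ and the
other part side $1$, breaking ties arbitrarily. Apply Lemma~\ref{lem:share} to
$\mu(I)\bmod4^{g(k)}$, with $\lambda_j$ the drop to side $j$, and give the share $y_j$ to side $j$.

\emph{Labels.} The label of $p$ contains $p$, $D(p)$ and three lists, each in the order of the
chain of $p$. The lengths of the lists are recorded in $O(m)$ bits.
\begin{enumerate}
\item For each steep step $I\to J$: its level $k$ in unary, the two endpoints of $I\setminus J$ as
offsets from $p$ in $k+1$ bits each, and $D(p)-\mu(I)$ in $k$ bits.
\item For each balanced $I$, of level $k$: the side of $p$; in unary, the decrease in level since
the previous balanced interval (from $m$, for the first); and in unary, the quotient
$z(I)=\floor{(D(p)-\mu(I))/4^{g(k)}}$.
\item For each balanced $I$: the side of $p$, followed by the share of that side. This list has no
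separators.
\end{enumerate}

\emph{Decoding.} Let $p\ne q$, and let $I$ be the interval whose cut separates them. By (i)
and~\eqref{eq:tour}, it suffices to find $\mu(I)$. The decoder searches list 1 of each label for an
entry whose stored interval contains the other position. Only an entry for $I$ can do so. If $I$ is not
balanced, one of the labels has this entry, and it gives $\mu(I)$.

If the search fails, $I$ is balanced. The two chains agree until they reach $I$, so $I$ corresponds to
the first entry of list 2 at which the sides differ. This gives $k$ and the quotient $z(I)$ of $p$.
Likewise, the two copies of list 3 agree bit for bit until the side bit of $I$, where they differ. The
decoder therefore knows where the two shares of $I$ start and which is which, and it recovers
$\mu(I)\bmod4^{g(k)}$. It now has both the quotient and the remainder of $D(p)-\mu(I)$ on division by
$4^{g(k)}$, and hence $\mu(I)$.

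\emph{Size.} The sides and the level decreases take $O(m)$ bits. By (ii), $D(p)-\mu(I)$ is at most the
number of steps from $I$ down to $\{p\}$. So we can pay for all the quotients by charging each step
$4^{-g(j)}$ for every balanced interval of level $j$ that precedes it on the chain, including the one
it leaves. A step $I\to J$ of level $k$ is charged at most
\[
2^{16}\sum_{j\ge k}2^{-20}j2^{-j}=\frac{k+1}{8\cdot2^k}\le\frac{\rho(k)}{|I|}
\le\min\{1,\lambda\rho(k)\}.
\]
A steep step also pays $4k+3\le16\rho(k)+3$ bits for its entry in list 1. A step out of a balanced
interval also pays $\lambda\rho(k)+O(1)$ bits for its share. There are $O(m)$ steps of these two kinds,
and the other steps pay nothing more. The label therefore has length at most
\[
O(m)+\sum_{\text{steps}}\min\{\lambda,16\}\,\rho(k).
\]
Associate with the step $I\to J$ the real interval $(\log|I|-\min\{\lambda,16\},\,\log|I|\,]$. These
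intervals are disjoint and lie in $(0,m]$. Each point $y$ in the interval of a step satisfies
$\ceil y\le k\le\ceil y+16$, and so $\rho(k)\le\rho(\ceil y)+8$. The sum is thus at most
\[
\int_0^m\bigl(\rho(\ceil y)+8\bigr)\,dy=\tfrac14m(m+1)-\tfrac14\log(m!)+8m
=\tfrac14m^2-\tfrac14m\log m+O(m).
\]
Since $m=\log n+O(1)$, the theorem follows.
\end{proof}

\end{document}
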